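# Arbitrarily Short Stable Solitons in a Dispersion Managed System with Two Nonlinearity Compensators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a dispersion managed line with zero average dispersion and two lumped compensators per period, which together remove $f$ times the nonlinearity of the fibers. We prove that the path-averaged equation has exact, orbitally stable solitons for every $f>0$, including the range $f>1$ where they were thought to be only quasi-stable. As $f$ grows, their bandwidth increases as $e^{f/2}$ and their duration tends to zero exponentially. Two compensators therefore give an unlimited reduction of the pulse width in this model.

*OCIS codes:* 060.2330, 060.4370, 060.5530, 190.5530.

Dispersion management [1] balances the dispersion of a transmission fiber by periodically inserted fiber with dispersion of the opposite sign. The pulse envelope $u$ in such a line obeys the nonlinear Schrödinger equation

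$$iu_z+d(z)u_{tt}+\sigma(z)|u|^2u=0,\tag{1}$$

where the dispersion $d$ and the Kerr coefficient $\sigma$ are periodic in the distance $z$.

At zero average dispersion the width of the dispersion managed (DM) soliton is set by the map. Raising the power does not shorten it, because the path-averaged equation [2] is homogeneous in the amplitude. Existence and stability of DM solitons are well established for a nonlinearity of one sign [3–6]. Paré et al. [7] suggested adding a medium with negative nonlinearity, and Gabitov and Lushnikov [8] proposed a lumped substitute, the nonlinear phase shift interferometric converter (NPSIC). With two NPSICs per period and compensation factor $f=3/2$, they found numerically a modified DM (MDM) soliton about 10 ps wide, against 21 ps without compensation. Their iteration diverged for $f>1$, and they inferred that this pulse is only quasi-stable. Later work simulated similar links [9] and studied loop mirror compensators [10]. We know of no existence theorem for the MDM soliton and no law for its width.

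In this letter we prove that stable MDM solitons exist for all $f>0$ and that the factor of two in [8] can be replaced by any factor. Their limiting spectrum is governed by the logarithmic strong-map expansion of Ablowitz, Hirooka and Biondini [11]. That expansion applies to a fixed smooth pulse, and its leading terms do not depend on the spectral phase. Our main step is an inequality which holds for all pulses and is accurate enough to control their duration.

Consider a lossless map of two fibers with $d_1L_1=-d_2L_2=D>0$, and put $\sigma_L=\sigma_1L_1+\sigma_2L_2$. As in [8], an NPSIC at each junction produces the jump $u\to u-i(f\sigma_L/2)|u|^2u$. We measure time in units of $\sqrt D$, distance in map periods and power in units of $1/\sigma_L$. The path-averaged equation, whose Fourier kernel is $\sin x/x-f\cos x$, is

$$i\psi_z+\mathcal N(\psi)=0,\qquad \mathcal N(\psi)=\frac12\int_{-1}^1T_{-r}(|u_r|^2u_r)\,dr-\frac f2\sum_{r=\pm1}T_{-r}(|u_r|^2u_r),\tag{2}$$

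where $T_r=e^{ir\partial_t^2/2}$ and $u_r=T_r\psi$. Its Hamiltonian is proportional to

$$Q=Q_0-\frac f2\big(\|u_1\|_4^4+\|u_{-1}\|_4^4\big),\qquad Q_0=\frac12\int_{-1}^1\|u_r\|_4^4\,dr.$$

By homogeneity we may take unit energy, $\|\psi\|_2=1$. Let $\lambda$ be the supremum of $Q$ at unit energy, and call a maximizer a ground state. With Euler's constant $\gamma$ and $\hat\rho(k)=\int\rho(\omega)e^{ik\omega}d\omega$, define

$$\Omega=e^{(f+\gamma)/2},\qquad B(\rho)=\frac1{2\pi}\int\ln\frac1{k^2}\,|\hat\rho(k)|^2dk.$$

Let $B_*$ be the supremum of $B$ over probability densities in $L^2$. Gaussian densities and the bound $|\hat\rho|\le1$ give $2e^{\gamma/2-1}/\sqrt\pi\le B_*\le2/\pi$, so $0.55<B_*<0.64$. The following is shown below.

**(A)** For every $f>0$, Eq. (2) has a unique global solution in the class $\psi\in L^2$, $u_{\pm1}\in L^\infty$, for each initial pulse in that class. Ground states exist, lie in the class, and give solitons $e^{i\lambda z}\psi$ with $\lambda>0$. The set of ground states is stable in the norm $\|\psi\|_2+\|u_1\|_4+\|u_{-1}\|_4$: a solution stays arbitrarily close to it for all $z$ if it starts close enough.

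**(B)** As $f\to\infty$,

$$\lambda=B_*/\Omega+O(\Omega^{-3}).\tag{3}$$

Every sequence of ground states with $f\to\infty$ has a subsequence whose spectral densities $\rho_0$, rescaled to $\Omega\rho_0(\omega_0+\Omega\omega)$ with suitable centers $\omega_0$, converge in $L^1$ to a maximizer of $B$.

**(C)** There is $c_0>0$ such that, as $f\to\infty$, the energy of a ground state outside a suitable time interval of length $e^{-c_0f}$ tends to zero. The energy inside any interval of length $o(e^{-f/2})$ also tends to zero.

We first rewrite $Q$. Let $g$ be the unitary Fourier transform of $\psi$. The chirped pulse $e^{-ist^2/2}\psi$ has the transform $g_s=e^{is\partial_\omega^2/2}g$ and the spectral density $\rho_s=|g_s|^2$. Put $p(s)=\|\rho_s\|_2^2$. The Fresnel integral gives $|u_r(t)|^2=|r|^{-1}\rho_{-1/r}(t/r)$, and hence

$$Q=Q_0-f\bar p,\qquad Q_0=\int_{|s|>1}\frac{p(s)}{2|s|}\,ds.\tag{4}$$

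A bar always denotes the mean over the two compensators, $s=\pm1$.

Introduce the ambiguity function

$$A(\tau,\nu)=\int\psi(t+\tau/2)\psi^*(t-\tau/2)e^{-i\nu t}dt.$$

Then $\hat\rho_s(k)=A(k,sk)$, and $F=|A|^2/2\pi\le1/2\pi$ is a probability density. We write $\langle\cdot\rangle$ for its averages. By Plancherel's theorem, $\tau$ is distributed as the difference of two independent samples from $|\psi|^2$, and $\nu-s\tau$ as the difference of two samples from $\rho_s$. Moreover,

$$I(a,b)\equiv\int F(a,\nu)e^{ib\nu}d\nu=\int\psi(t)\psi^*(t+a)\psi^*(t+b)\psi(t+a+b)\,dt$$

is symmetric in $a$ and $b$. This is Siebert's self-transform property [12].

Let $[m]_s=(2\pi)^{-1}\int m|\hat\rho_s|^2dk$, and let $\check m$ be the inverse Fourier transform of $m$. For even integrable $m$ and $h$, these facts give

$$[m]_s=\langle m(\tau)\delta(\nu-s\tau)\rangle=\langle\check m(\nu-s\tau)\rangle,\qquad
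\langle m(\tau)\check h(\nu-s\tau)\rangle=\langle h(\tau)\check m(\nu-s\tau)\rangle.\tag{5}$$

In particular,

$$p(s)=\big\langle(1-m(\tau))\,\delta(\nu-s\tau)+\check m(\nu-s\tau)\big\rangle,\qquad
Q_0=\Big\langle\frac{\mathbf 1_{|\tau|<|\nu|}}{2|\nu|}\Big\rangle.\tag{6}$$

We now prove (A). The regions $|\nu|<1/X$ and $|\nu|>X$ together contribute at most $1/X$ to $Q_0$, so $Q_0\le1$. A Gaussian $\psi\propto e^{-t^2/2a^2}$ has

$$Q=\frac a{\sqrt{2\pi}}\left[\operatorname{arsinh}a^{-2}-f(1+a^4)^{-1/2}\right],$$

which is positive for small $a$. Thus $0<\lambda\le1$.

We use concentration compactness [13] after smoothing the lumped terms. The functionals $Q_\eta=Q_0-f\overline{[e^{-\eta k^2}]}$, $\eta>0$, are continuous on $L^2$ and decrease to $Q$ as $\eta\to0$. Their suprema $S_\eta$ decrease to some $S\ge\lambda$. Call a sequence $\psi_j$ of unit energy extremal if $\liminf Q_\eta(\psi_j)\ge S$ for every $\eta$. Near-maximizers of $Q_{1/j}$ form such a sequence.

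For an extremal sequence $\liminf Q_0\ge S$, so $\langle e^{-(\tau^2+\nu^2)/2}\rangle$ is bounded away from zero. This average is a constant times $\iint|(\psi_j,e_{t,\omega})|^4dt\,d\omega$, where $e_{t,\omega}$ are the time and frequency shifts of $\pi^{-1/4}e^{-t^2/2}$. Since $\iint|(\psi_j,e_{t,\omega})|^2dt\,d\omega=2\pi$, some overlap is bounded away from zero. After shifts, a subsequence therefore converges weakly to a pulse $\psi$ of energy $E>0$.

Put $r_j=\psi_j-\psi$. Then $A_{\psi_j}-A_\psi-A_{r_j}\to0$ pointwise and boundedly, and $A_{r_j}\to0$ weakly in $L^2$. Truncating to $1/X<|\nu|<X$ gives $Q_0(\psi_j)=Q_0(\psi)+Q_0(r_j)+o(1)$. In $[e^{-\eta k^2}]_{\pm1}$ the cross term is nonnegative, since it pairs two densities through a Gaussian kernel. Consequently

$$S\le S_\eta\big[E^2+(1-E)^2\big].\tag{7}$$

Letting $\eta\to0$ forces $E=1$. The convergence is thus strong and $Q(\psi)\ge S$, so $S=\lambda$ and $\psi$ is a ground state. Every maximizing sequence of $Q$ is now extremal and has, after shifts, a subsequence converging in $L^2$. Along it $Q_0$ converges, and hence so does $\bar p$. Therefore $u_{\pm1}$ converge strongly in $L^4$.

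For the evolution we use the dispersive and Strichartz estimates [14], $\|T_r\|_{L^1\to L^\infty}\le C|r|^{-1/2}$ and $\int\|u_r\|_3^{12}dr\le C\|\psi\|_2^{12}$. With Hölder's inequality they give

$$\Big\|T_{\pm1}\mathcal N(\psi)+\frac f2|u_{\pm1}|^2u_{\pm1}\Big\|_\infty\le C\|\psi\|_2^3+Cf\|\psi\|_2\|u_{\mp1}\|_4^2.\tag{8}$$

The integral in (2) is bounded on $L^2$, by duality and $Q_0\le\|\psi\|_2^4$. The trilinear forms of these bounds show that $\mathcal N$ is locally Lipschitz in the norm $\|\psi\|_2+\|u_1\|_\infty+\|u_{-1}\|_\infty$. So there is a unique local $C^1$ solution, and differentiation shows that it conserves the energy and $Q$.

These invariants bound the right side of (8). The term $|u_{\pm1}|^2u_{\pm1}$ only rotates the phase of $u_{\pm1}$, so $\|u_{\pm1}\|_\infty$ grows at most linearly and the solution is global. A ground state satisfies $\mathcal N(\psi)=\lambda\psi$ as a distribution. By (8), $(\lambda+f|u_{\pm1}|^2/2)u_{\pm1}$ is then bounded, so the ground state lies in the stated class.

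Stability follows by the argument of Cazenave and Lions [15]. If it failed, the conservation laws would supply a maximizing sequence staying away from all ground states, contrary to the compactness just proved. This establishes (A).

Statements (B) and (C) rest on an upper bound for $Q$. As in linear programming bounds [16], we use the identities (5) to change a kernel until it has one sign. Let $M$ be a large constant, take $n\ge n_0(M)$, and put

$$N=n^{M+1},\quad J=\ln(N/n),\quad \epsilon=n^{-4},\quad R=|\tau|+|\nu|,\quad\Gamma=\tau^2/R^3.$$

We claim that every pulse of unit energy with $\bar p<\infty$ satisfies

$$Q\le\overline{[\mathcal M]}-c\,\langle\Gamma\,\mathbf 1_{R\ge N}\rangle,\qquad
\mathcal M(k)=\ln\frac{\epsilon^2+k^{-2}}{\Omega^2}+m(k).\tag{9}$$

Here $m$ does not depend on the pulse, $\check m$ is a measure of total variation at most $C\ln n$, and

$$0\le m(k)\le k^2/n^2+N^4\min\{1,|k|^3\}.\tag{10}$$

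In the proof of (9), the positive constants $c$ and $C$ are independent of $M$ and $n$.

We begin with a single compensator. Define

$$\mu(s)=\frac{1-e^{-|s|/\epsilon^2}}{2|s|},\qquad U_\ell(\xi)=\frac{1-e^{-|\xi|/\ell}}{|\xi|},\qquad \hat U_\ell(k)=\ln\Big(1+\frac1{\ell^2k^2}\Big).$$

Apply (6) to $p(s\pm1)$ with the multiplier $e^{-|s|k^2}$, and use

$$\int_0^\infty\frac{e^{-as-(\xi-s\tau)^2/4s}}{\sqrt{4\pi s^3}}\,ds=\frac{e^{\xi\tau/2-|\xi|\sqrt{a+\tau^2/4}}}{|\xi|}$$

with $a=0$ and $a=\epsilon^{-2}$. The result is

$$\int\mu(s\mp1)p(s)\,ds=[\hat U_\epsilon]_{\pm1}-\langle\Delta(\tau,\nu\mp\tau)\rangle,\tag{11}$$

where, with $x=|\xi|/\epsilon$ and $y=\epsilon|\tau|$,

$$2|\xi|\Delta(\tau,\xi)=2\cosh(xy/2)\,e^{-x\sqrt{1+y^2/4}}+(1-e^{-xy})e^{-x/y}-2e^{-x}.$$

Put $\Lambda=\mu(\xi/\tau)/|\tau|=(1-e^{-x/y})/2|\xi|$. Then

$$\Delta\ge-\epsilon\tau^2e^{-|\xi|/\epsilon},\qquad \Delta+\Lambda/2\ge U_\epsilon/16.\tag{12}$$

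The first bound follows from $\sqrt{1+y^2/4}\le1+y^2/8$. For the second, bound the root by $1+y/2$ and by $y/2+1/y$. This gives, respectively,

$$2|\xi|\Delta\ge(1-e^{-xy})(e^{-x/y}-e^{-x}),\qquad \Delta+2\Lambda\ge U_\epsilon.$$

If $y\ge1$, then $\Delta\ge0$ and the claim follows. If $y<1$, then $\Delta\ge-xe^{-x}\Lambda\ge-\Lambda/e$ and $\Lambda\ge U_\epsilon/2$, which also suffices.

The mean of the two weights in (11) exceeds the weight in (4) by

$$w(s)=\tfrac12\mu(s-1)+\tfrac12\mu(s+1)-\mathbf 1_{|s|>1}/2|s|.$$

With $b_s=\max\{1,|s|\}^{1/2}$, direct calculation gives

$$\frac c{(1+|s|)^3}\le w(s)\le\frac1{2b_s^2|s^2-1|},\qquad\int w\,ds=\gamma-2\ln\epsilon.\tag{13}$$

For $|s-1|\le1/10$ we have $\mu(s-1)\ge4$, and so $w(s)\ge\frac38\mu(s-1)$ there.

To compare $\int wp\,ds$ with $\bar p\int w\,ds$, we use a filter spread over many scales:

$$\chi(k)=\frac1J\int_n^N\hat\phi(\ell k)\frac{d\ell}\ell,\qquad \hat\phi(k)=(1+k^2)e^{-k^2},\qquad\chi_s(k)=\chi(b_sk).$$

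Let $\theta(x)=\min\{1,J^{-1}\ln_+x\}$. Then $\theta(N|k|)/4\le1-\chi(k)\le\min\{1,N^3|k|^3\}$, and $\chi\le1/3$ for $|k|\ge1$. For $\xi>0$,

$$J\check\chi(\xi)=\frac1\xi\int_{\xi/N}^{\xi/n}\phi\,dx,\qquad J\check\chi''(\xi)=\frac1{\xi^3}\int_{\xi/N}^{\xi/n}x^2\phi''dx.$$

The function $\phi\propto(6-x^2)e^{-x^2/4}$ changes sign once on $x>0$, and $\int_0^\infty x^2\phi''dx=2\int_0^\infty\phi\,dx=1$. Therefore

$$J|\check\chi^{(j)}(\xi)|\le\frac C{(n+|\xi|)^{j+1}}\quad(j=0,2),\qquad J\check\chi(\xi)\ge-\frac CNe^{-|\xi|/N},\tag{14}$$

$$J\check\chi''(\xi)\ge\frac{\mathbf 1_{n<|\xi|<N}}{|\xi|^3}-C\sum_{\ell=n,N}\ell^{-3}e^{-|\xi|/\ell}.\tag{15}$$

Apply (6) with the multiplier $\chi_s$ to both $p(s)$ and $p(\pm1)$. Together with (4) and (11), this gives the exact identity

$$Q=\overline{\Big[\ln\frac{\epsilon^2+k^{-2}}{\Omega^2}+m_1\Big]}-\langle K\rangle,\qquad K=\bar\Delta+Y+Z,\tag{16}$$

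where $\bar\Delta=\frac12\sum_\pm\Delta(\tau,\nu\pm\tau)$ and

$$m_1=\int w(s)(1-\chi_s)\,ds,\qquad Y=\frac{w(\nu/\tau)}{|\tau|}\big(1-\chi_{\nu/\tau}(\tau)\big),$$

$$Z=\int w(s)Z_s\,ds,\qquad Z_s=\frac12\sum_\pm\big\{\check\chi_s(\nu\pm s\tau)-\check\chi_s(\nu\pm\tau)\big\}.$$

We estimate $K$ pointwise. By symmetry let $\tau,\nu>0$, and put $\xi=|\nu-\tau|$. From (13),

$$Y\ge c\,\Gamma\,\theta\big(N\max\{\tau,\sqrt{\tau\nu}\}\big).\tag{17}$$

By Taylor's formula, $Z_s$ equals $(s^2-1)\tau^2/2$ times an average of $\check\chi_s''$ over points within $b_s^2\tau$ of $\nu$. Thus (12)–(14) give, everywhere,

$$K\ge Y-C\tau^2/(Jn^3).\tag{18}$$

Suppose next that $R\ge5n$ and $\nu\le4\tau$. Then $\tau\ge n$, and the last factor of $Y$ is at least $2/3$. If $\xi\le\tau/10$, then $Y\ge\Lambda(\tau,\xi)/4$ and the second bound in (12) applies. If $\xi>\tau/10$, then $Y\ge c/\tau$. Any $\Delta$ whose second argument exceeds $\tau/10$ in modulus is at least $-C\epsilon^4/\tau$. In both cases $\bar\Delta+Y\ge c/(n+\xi)$.

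By (13) and (14), the terms of $Z$ whose argument has modulus at least $\xi/2$ total at most $C\ln n/[J(n+\xi)]$ in modulus. Since $w$ is even, the others may be written as $\check\chi_s(\nu-s\tau)$ with $|\nu-s\tau|<\xi/2$. Then $-1/2<s<6$ and $|s-1|>\xi/2\tau$, so $w\le C\tau/\xi$. By (14), their negative part is at most $C/(J\xi)$, and also at most $C\ln n/(Jn)$. Hence $Z\ge-C/[M(n+\xi)]$. We fix $M$ so large that

$$K\ge c/(n+\xi)\ge c\Gamma/4\qquad(R\ge5n,\ \nu\le4\tau).\tag{19}$$

Now suppose that $R\ge5n$ and $\nu>4\tau$. Then $\Gamma$ is comparable to $\tau^2/\nu^3$, and $\bar\Delta\ge-\Gamma/J$. We split the integral for $Z$ into three ranges.

- The range $|s|\le1$ contributes at least $-C\Gamma/J$, by Taylor's formula and (14).
- The range $|s|>\nu/2\tau$ has total weight at most $C\tau^2/\nu^2$, so its terms with argument of modulus at least $\nu/2$ contribute at least $-C\Gamma/J$. For the other terms, $|s|$ is comparable to $\nu/\tau$ and $w\le C\tau^3/\nu^3$. The negative part of $\check\chi_s$ has $s$-integral at most $C/(J\tau)$ there, which gives the same bound.
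- For $1<|s|\le\nu/2\tau$, use (15), rescaled by $b_s$, on $[\nu/2,3\nu/2]$. The negative terms cost at most $C\tau^2J^{-1}\int_0^\infty\ell^{-4}e^{-\nu/2\ell}d\ell\le C\Gamma/J$.

In the last range, the positive term of (15) gives at least $(c\Gamma/J)\int ds/s$, taken over

$$\max\{2,(3\nu/2N)^2\}<s<\min\{\nu/2\tau,(\nu/2n)^2\}.$$

If $\tau\nu<1/(nN)$, the upper limit is $(\nu/2n)^2$, and the integral is at least $2J\theta(R/n)-C$. If $\tau\nu\ge1/(nN)$, then (17) gives $Y\ge c\Gamma$. In either case $K\ge\Gamma[c\,\theta(R/n)-C/J]$. So for a large constant $C_0\ge5$,

$$K\ge c\,\Gamma\,\theta(R/n)\qquad(R\ge C_0n,\ \nu>4\tau).\tag{20}$$

It remains to remove the negative part of $K$ near the origin. Let $h_\ell=(1+\ell^2k^2)^{-1}$, so that $\check h_\ell(\xi)=e^{-|\xi|/\ell}/2\ell$, and put

$$V=\frac{C_2}{2Jn^2N^2}\sum_\pm\Big\{(1-h_N(\tau))\,\check h_n(\nu\pm\tau)-(1-h_n(\tau))\,\check h_N(\nu\pm\tau)\Big\}.$$

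By (5), $\langle V\rangle=\overline{[m_2]}$, where $m_2=C_2(h_n-h_N)/(Jn^2N^2)$.

The negative terms of $V$ total at most $C_2J^{-1}N^{-3}\min\{\tau^2,1\}e^{-\xi/N}$. For $R\ge C_0n$ and large $n$, this is less than half the bound (19) or (20), because $\theta(R/n)\ge\min\{1,R/N\}$ there. For $R<C_0n$ it is less than $\tau^2/(Jn^3)$, so by (18) we need only supply $C\tau^2/(Jn^3)$ in that region.

If $\tau\ge C_1/N$ with $C_1$ large, (17) supplies this amount. If $\tau<C_1/N$, the positive terms of $V$ are at least $cC_2\tau^2/(Jn^3)$, with $c$ depending only on $C_0$ and $C_1$. This suffices for large $C_2$. Thus $K+V\ge0$ everywhere, and $K+V\ge c\Gamma$ for $R\ge N$. Equation (16) now gives (9) with $m=m_1+m_2$. The stated bounds on $m$ follow from $\int wb_s^3ds\le C\ln n$ and $\|\check\chi_s\|_1\le\|\phi\|_1$.

We next maximize the right side of (9). Let $f\to\infty$ and take $n=\Omega^\alpha$ with a small fixed $\alpha>0$. The exponents in the factors $n^C$ below do not depend on $\alpha$. For each fixed $\eta>0$,

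$$\mathcal M(k/\Omega)\le\ln(\eta^2+k^{-2})+o(1)\quad\text{uniformly in }k.\tag{21}$$

This follows from (10) for $|k|\le\Omega^{1/2}$ and from $m\le C\ln n$ otherwise. In particular, $\mathcal M(k)\le-1$ for $|k|\ge2/\Omega$. For a probability density $\rho\in L^2$ define

$$\tilde B(\rho)=\frac1{2\pi}\int\mathcal M|\hat\rho|^2dk=\int\rho\,(W*\rho)\,d\omega-f\|\rho\|_2^2.$$

The kernel $W=U_\epsilon-\int w\check\chi_sds+\check m_2$ is bounded and Lipschitz, and vanishes at infinity. Let $\beta=\sup\tilde B$. Since $\mathcal M\ge\ln(\Omega k)^{-2}$, we have $\beta\ge B_*/\Omega$. By (21), $\tilde B(\rho)\ge0$ implies $\|\rho\|_2^2\le C/\Omega$.

The supremum is attained. A maximizing sequence is bounded in $L^2$. Some unit interval keeps a fixed mass, since otherwise the term with $W$ would tend to zero. After shifts there is a weak limit of mass $E>0$. Cut the densities at $|\omega|=X$, pass to the limit along the sequence, and let $X\to\infty$. The interaction of the two parts vanishes, so $\beta\le\beta[E^2+(1-E)^2]$ and $E=1$. The term with $W$ then converges, and the limit $\rho$ is a maximizer.

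Its variational equation is $f\rho=(W*\rho-\beta)_+$, so $\rho$ is Lipschitz and compactly supported. Put $v=\beta-\check{\mathcal M}*\rho=(\beta-W*\rho)_+$. Then $\rho'v'=0$ almost everywhere. With (21) this gives

$$\int k^2\mathcal M|\hat\rho|^2dk=0,\qquad\|\rho'\|_2^2\le C\Omega^{-3}.\tag{22}$$

We obtain more smoothness from second differences, as in obstacle problems [17]. Let $y=\rho(\cdot+a)+\rho(\cdot-a)-2\rho$, with negative part $y_-$. Where $y<0$ we have $\rho>0$ and $v=0$, so $\check{\mathcal M}*y\le0$. For $\ell>\epsilon$ the kernel $U_\epsilon-U_\ell$ is nonnegative, and hence

$$2\ln(\Omega/\epsilon)\,y_-\le(U_\epsilon-U_\ell)*y_-+|U_\ell*y|+|\check m*y|.$$

Now $\|U_\epsilon-U_\ell\|_1=2\ln(\ell/\epsilon)$, the measure $U_\ell''$ has total variation $2/\ell^2$, and $\|y\|_1=2\|y_-\|_1$. Integration gives

$$\big[\ln(\Omega/\ell)-C\ln n\big]\,\|y\|_1\le2a^2/\ell^2.$$

Taking $\ell=\Omega n^{-C-1}$ and letting $a\to0$, we find, with a new constant $C$,

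$$|\hat\rho(k)|\le n^C(\Omega k)^{-2}.\tag{23}$$

Equations (10), (22) and (23) imply

$$0\le\int\big(\mathcal M-\ln(\Omega k)^{-2}\big)|\hat\rho|^2dk\le Cn^{-2}\Omega^{-3}+n^Cf\,\Omega^{-4}.\tag{24}$$

Hence $\beta\le B_*/\Omega+Cn^{-2}\Omega^{-3}$.

We now construct a pulse which nearly attains $\beta$. For a Schwartz pulse, $p(s)=(2\pi)^{-1}\iint I(a,b)e^{-isab}da\,db$. Insert this in (4) and use

$$\int_1^\infty\frac{\cos sx}s\,ds=-\gamma-\ln|x|+\int_0^1\frac{1-\cos sx}s\,ds.$$

The symmetry of $I$ allows $\ln|ab|$ to be replaced by $\ln a^2$. With $P(s)=\frac12[p(s)+p(-s)]-p(0)$, we get

$$Q=\big[\ln(\Omega k)^{-2}\big]_0-\int_0^1P(s)\frac{ds}s-fP(1).\tag{25}$$

Take $g=(\rho*\varphi)^{1/2}$, where $\varphi(\omega)=[\pi\kappa\cosh(\omega/\kappa)]^{-1}$ and $\kappa=\Omega^{3/10}$. This is a Schwartz function with $|g^{(j)}|\le C_j\kappa^{-j}g$. We have

$$\hat\varphi^2=1-(\pi\kappa k/2)^2+O\big(\min\{\kappa^2k^2,\kappa^4k^4\}\big).$$

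The quadratic term drops out of $\tilde B(g^2)$ by (22). Since $|\mathcal M|\le C(f+\ln_+|k|^{-1})$, Eq. (23) gives $\tilde B(g^2)\ge\beta-n^Cf\kappa^3\Omega^{-4}$. The difference between $\tilde B(g^2)$ and the first term of (25) is bounded by (24).

To bound $P$, expand $g_s$ in $s$ and integrate by parts:

$$p''(0)=2\int(g'^4-g^2g''^2)\,d\omega,\qquad\|(g^2)''\|_2^2=\int\big(4g^2g''^2+\tfrac43g'^4\big)d\omega.$$

By (23), $p''(0)\le\frac32\|(g^2)''\|_2^2\le n^C\Omega^{-4}/\kappa$. For $|s|\le1$ the functions $e^{-ist^2/2}/(1+t^2)$ are bounded in $H^1$, so their Fourier transforms are bounded in $L^1$. It follows that $\|g_s^{(j)}\|_4\le C_j\kappa^{-j}\|g\|_4$. Each term of $p''''$ contains eight $\omega$-derivatives, so Hölder's inequality gives $|p''''|\le C\kappa^{-8}/\Omega$. Therefore

$$P(s)\le s^2\big(n^C\Omega^{-4}/\kappa+C\kappa^{-8}/\Omega\big).$$

For small $\alpha$, every error in (25) is $O(n^{-2}\Omega^{-3})$. Together with (9), this gives

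$$\beta-Cn^{-2}\Omega^{-3}\le\lambda\le\beta,$$

which proves (3). Applying (9) to a ground state, we also obtain

$$\tilde B(\rho_{\pm1})\ge\beta-Cn^{-2}\Omega^{-3},\qquad\langle\Gamma\,\mathbf 1_{R\ge N}\rangle\le Cn^{-2}\Omega^{-3}.\tag{26}$$

The first bound in (26) controls the pulse shape at the compensators. For $0<\eta<1$ put

$$B_\eta(\rho)=\int\rho\,(U_\eta*\rho)\,d\omega-2\ln(1/\eta)\|\rho\|_2^2.$$

These functionals have the multipliers $\ln(\eta^2+k^{-2})$ and decrease to $B$ as $\eta\to0$. Define their suprema $S_\eta$, the limit $S$ and extremal sequences as in the proof of (A). Cutting the densities as above gives (7). So after shifts an extremal sequence $\rho^{(j)}$ has a subsequence with a weak limit $\rho_*$ of unit mass, and

$$S_\eta\ge B_\eta(\rho_*)\ge S+2\ln(1/\eta)\limsup\|\rho^{(j)}-\rho_*\|_2^2.$$

Letting $\eta\to0$ shows that $B(\rho_*)=S=B_*$ and that the convergence is strong in $L^2$. No mass is lost, so it is also strong in $L^1$. By (21) and (26), the densities $\Omega\rho_{\pm1}(\Omega\omega)$ of ground states form extremal sequences as $f\to\infty$. After shifts and passage to a subsequence, they converge to maximizers of $B$.

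The second bound in (26) controls the duration. Since $R=\max|\nu\pm\tau|$, the convergence just proved makes $\operatorname{Prob}(R>X\Omega)$ uniformly small for large $X$. Also,

$$\operatorname{Prob}(R<N)\le2Np(1)\le CN/\Omega\to0,$$

$$\operatorname{Prob}\big(|\tau|>n^{-1/2},\ N\le R\le X\Omega\big)\le nX^3\Omega^3\langle\Gamma\,\mathbf 1_{R\ge N}\rangle\le CX^3/n\to0.$$

Thus $\operatorname{Prob}(|\tau|>n^{-1/2})\to0$. Since $\tau$ is the difference of two independent samples from $|\psi|^2$, there is a center $t_0$ with

$$\int_{|t-t_0|>n^{-1/2}}|\psi|^2dt\to0.$$

Every sequence of ground states has a subsequence to which this applies, and $n^{-1/2}\le e^{-\alpha f/4}$. This proves the first part of (C).

Shift $t_0$ to zero. Then $\|(e^{-it^2/2}-1)\psi\|_2\to0$, so $\|\rho_0-\rho_1\|_1\to0$, which completes (B). Finally, by (B), all but an arbitrarily small part of the energy lies in a frequency band of width $2X\Omega$. The component in that band has peak power at most $X\Omega/\pi$. This gives the second part of (C).

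The output of a filter matched to the pulse has modulus $|\hat\rho_0(\tau)|$. By (B), its width in physical units is of order $\sqrt D\,e^{-f/2}$. Although this law is asymptotic, the ratio of the two widths reported in [8], about $10/21$, is close to $e^{-3/4}\approx0.47$. The energy-weighted phase shift in one NPSIC is $fp(\pm1)/2\le Cfe^{-f/2}$. So at fixed pulse energy this shift tends to zero, even though the strength of the device grows.

In summary, two NPSICs per map period support exact and stable solitons at every compensation factor, and these solitons become exponentially short as the factor grows. The exponent $1/2$ is sharp for the bandwidth, the propagation constant and the matched-filter width. For the unfiltered duration we have proved exponential decrease, but not that its exponent is $1/2$. The results concern single pulses of the lossless path-averaged equation. Amplifier noise, higher-order dispersion and pulse interactions are not included, and would limit the usable $f$ in a real line.
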